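\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\sign}{sign}
\newcommand{\eps}{\varepsilon}

\title{Non-symmetric discrete Colonel Blotto game:\\ a short proof of the value formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of \citet{D25} on the value and optimal strategies of the discrete Colonel Blotto game with $K\ge 2$ battlefields and unequal budgets. The original proof assembles the strategies from some sixty matrix blocks. Here one coupling lemma, proved by shuffling a deck of cards, settles the cases that reduce to the General Lotto game. One further construction on three battlefields settles the cases that do not. We also correct one of the formulas, in which a maximum should be a minimum.
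\end{abstract}

\section{Introduction}

The Colonel Blotto game goes back to \citet{Borel}. Two players divide budgets of $A$ and $B$ units among $K$ battlefields, and each battlefield goes to the player who sends more units to it. In the discrete game the units cannot be split. Ties then matter, and the value depends on the parities of the budgets and on their remainders modulo $K$.

The standard route to explicit solutions is due to \citet{Hart}. He studied the General Lotto game, in which budgets bind only in expectation, and asked when its optimal strategies can be realized by allocations that spend the budget exactly. This solved the Colonel Blotto game for equal budgets and for budgets with $K\lfloor A/K\rfloor<B<A$. \citet{D13} completed the description of the optimal General Lotto strategies, and \citet{D17} realized more of them in the symmetric game. \citet{Liang} solved the game with two battlefields. The work closest to ours is \citet{D25}, which covers most of the range $2(\lceil A/K\rceil-1)\le B\le K\lfloor A/K\rfloor$ for every $K$.

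For divisible budgets, the game with unequal budgets and identical battlefields was solved by \citet{Roberson}. Realizing given marginal distributions with a constant sum is known in probability as joint mixability \citep{WW}. \citet{PRL} applied this notion to the computation of Colonel Blotto equilibria, and they characterized the jointly mixable triples of discrete uniform distributions \citep[see also][Lemma~2.1]{KL}. \citet{BG} gave explicit couplings of continuous uniform variables, one of which may have an atom at zero. Lemma~\ref{lem:flat} below solves a problem of the same kind on the integers.

\subsection{Our contribution}

We reprove the main results of \citet{D25}, his Theorems~2, 4 and~5. They give the value of the game, with optimal strategies, in three cases:
\begin{itemize}
\item[(a)] $K\nmid A$, $B$ is even, and $2\lfloor A/K\rfloor\le B\le K\lfloor A/K\rfloor$;
\item[(b)] $K\mid A$, $A\equiv K\pmod 2$, and $2A/K-2\le B<A$;
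\item[(c)] $K\nmid A$, $B$ is odd, $2\lfloor A/K\rfloor<B\le K\lfloor A/K\rfloor$, and $(K,A)\notin\{(3,7),(3,13),(3,19)\}$.
\end{itemize}
They also say that (a) and (b) are the only asymmetric cases with $B\le K\lfloor A/K\rfloor$ that reduce to the General Lotto game. We prove all of this without relying on any earlier result. The formula for case (c) is printed in \citet{D25} with a maximum where his own calculation gives a minimum. We prove the version with the minimum and show that the printed version is false.\footnote{The case $K\mid A$, $A\not\equiv K\pmod 2$ lies outside the three theorems and is not treated here. Neither is the separate Proposition~9 of \citet{D25} on $B\le\lfloor A/K\rfloor$, which needs amending. For $(A,B,K)=(9,3,3)$ it declares $(3,3,3)$ optimal, and this allocation guarantees $2/3$. An equal mixture of $(3,3,3)$ and a randomly ordered $(4,4,1)$ earns $13/18$, $5/6$ and $5/6$ against $(3,0,0)$, $(2,1,0)$ and $(1,1,1)$.}

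The marginal distributions we use are those of \citet{Hart} and \citet{D25}. From these papers and \citet{D17} we also take the idea of joining strategies on a few battlefields each. The observation that an odd budget forces an odd entry, and the device of obtaining that entry by shifting an even one, are from \citet{D25}. What is new is the way the marginals are realized, which is where nearly all the work of the original proof lies. We know of no other proof of these theorems. Table~\ref{tab} compares the two.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{7cm}|l|}
\hline
Step & \citet{D25} & This paper\\
\hline
Payoff bounds & Earlier solution of the General Lotto game, and a constrained variant of that game & Lemma~\ref{lem:pay}\\
\hline
Weaker player & 14 matrix blocks, four modifications of them, and earlier constructions & Lemma~\ref{lem:flat}\\
\hline
Stronger player & About 50 matrix blocks, and earlier constructions & Lemma~\ref{lem:flat}, Proposition~\ref{pr:hard}\\
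\hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab}
\end{table}

Section~\ref{sec:def} defines the game. Section~\ref{sec:approach} states the two lemmas, Section~\ref{sec:gl} treats cases (a) and (b), and Section~\ref{sec:beyond} treats case (c). Section~\ref{sec:disc} explains the three exceptions in (c). The lemmas and propositions are proved in the appendices.

\section{Definition of the problem}\label{sec:def}

Fix integers $K\ge2$ and $A>B\ge1$. In the \emph{Colonel Blotto game}, the stronger player, A, chooses $x\in\mathbb Z_{\ge0}^K$ with sum $A$. At the same time the weaker player, B, chooses $y\in\mathbb Z_{\ge0}^K$ with sum $B$. Player B pays player A the amount $\frac1K\sum_i\sign(x_i-y_i)$. The value and the optimal strategies are those of this zero-sum game in mixed strategies.

Write $A=Km+R$ with $0\le R<K$. Throughout we assume $B\le Km$, so that $m\ge1$. Put
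\[
\rho=\min(R,K-R),\qquad
\lambda=\frac{K-R}{m}+\frac{R}{m+1},\qquad
V=K^2-\lambda B .
\]
The set of integers from $a$ to $b$ is denoted by $[a,b]$.

\section{Analysis}

A \emph{load} is a function $\mu\colon\mathbb Z_{\ge0}\to\mathbb R_{\ge0}$ with finite \emph{mass} $\sum_x\mu(x)$ and finite \emph{cost} $\sum_x x\mu(x)$. The load of a random vector is the sum of the distributions of its entries, so it records the expected number of entries equal to each $x$. A load is \emph{feasible} if it is the load of a random vector of non-negative integers with a constant sum. Its mass is then the length of the vector, and its cost is that sum. A sum of feasible loads is feasible, because vectors can be concatenated. Let
\[
H(\mu,\nu)=\sum_{x,y}\mu(x)\nu(y)\sign(x-y)=-H(\nu,\mu).
\]

In the \emph{General Lotto game}, a strategy of A is any load $\mu$ of mass $K$ and cost $A$, a strategy of B is any load $\nu$ of mass $K$ and cost $B$, and the payoff is $H(\mu,\nu)/K^2$. Dividing the loads by $K$ gives the usual formulation, with distributions of means $A/K$ and $B/K$. The \emph{Colonel Lotto game} is the Colonel Blotto game with the entries of the two allocations matched uniformly at random. If the players' allocations have loads $\mu$ and $\nu$, its expected payoff is also $H(\mu,\nu)/K^2$. In the Colonel Blotto game either player can impose this random matching by permuting his own entries. This gives the following.

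\begin{observation}[\citealp{Hart}]\label{obs}
Suppose that $\mu^*$ and $\nu^*$ are feasible strategies and that $H(\mu,\nu^*)\le w\le H(\mu^*,\nu)$ for all feasible strategies $\mu$ and $\nu$. Then the Colonel Blotto and Colonel Lotto games have value $w/K^2$. Random vectors that realize $\mu^*$ and $\nu^*$, put in uniformly random order, are optimal in both games.
\end{observation}

\subsection{The general approach}\label{sec:approach}

Let $\delta_x$ be the unit mass at $x$. Let $O_j$ and $E_j$ be the uniform distributions on $\{1,3,\dots,2j-1\}$ and $\{0,2,\dots,2j\}$; both have mean $j$. Let $Q$ be the load of the pair $(x,2m+1-x)$, where $x\in\{2,4,\dots,2m\}$ is chosen with probability $x/(m(m+1))$. Player A will use one of the strategies
\[
\mu_q=qQ+(K-R-q)O_m+(R-q)O_{m+1},\qquad q\in[0,\rho].
\]
Player B will use one of the strategies
\begin{align*}
\nu_0&=\frac Bm E_m+\Big(K-\frac Bm\Big)\delta_0,\\
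\nu_j&=O_j+\frac{B-j}{m}E_m+\Big(K-1-\frac{B-j}{m}\Big)\delta_0
&&\text{for $j\in\{m,m+1\}$, when $B>2m$,}\\
\bar\nu&=\text{the load of }(X,B-X,0,\dots,0),\quad X\sim E_{m-1},
&&\text{when $R=0$ and $B\in\{2m-2,2m-1\}$.}
\end{align*}
The coefficients of $\delta_0$ are non-negative because $B\le Km$.

\begin{lemma}\label{lem:pay}
For all General Lotto strategies $\mu$ of A and $\nu$ of B,
\[
H(\mu_q,\nu)\ge V+\frac{q}{m(m+1)}\sum_{y\text{ odd}}\nu(y),
\qquad H(\mu,\nu_0)\le V,
\]
and, whenever the strategy of B in question is defined,
\[
H(\mu,\nu_m)\le V+\frac{R}{m(m+1)},\qquad
H(\mu,\nu_{m+1})\le V+\frac{K-R}{m(m+1)},\qquad
H(\mu,\bar\nu)\le V.
\]
\end{lemma}

In particular, the General Lotto game has value $V/K^2$, and every $\mu_q$ is optimal in it. What remains is feasibility, and the next lemma is our main tool for it.

Call a random variable \emph{$h$-flat} if it takes values in $[0,h]$ and the values $1,\dots,h$ are equally likely. Examples are the constant $0$, the uniform variables on $[0,h]$ and on $[1,h]$, and mixtures of these. The distribution of an $h$-flat variable $T$ is determined by its mean $t$, since each positive value has probability $2t/(h(h+1))$. Equivalently,
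\begin{equation}\label{eq:flat}
2T\ \text{ has distribution }\ \frac{2t}{h}E_h+\Big(1-\frac{2t}{h}\Big)\delta_0 .
\end{equation}

\begin{lemma}\label{lem:flat}
Let $h\ge1$, $d\ge2$, $c\in\{0,1\}$ and $n$ be integers with $h+c\le n\le(dh+1+c)/2$. There are $h$-flat random variables $T_1,\dots,T_d$ with $T_1+\dots+T_d=n$ such that $T_1$ and $T_2$ are uniform on $[c,h]$.
\end{lemma}

\subsection{The General Lotto solvable cases}\label{sec:gl}

The strategy $\bar\nu$ is feasible by definition. The other strategies of the weaker player come from doubling the vector of Lemma~\ref{lem:flat} and changing its first entry by at most one.

\begin{proposition}\label{pr:B}
Let $B\ge2m$. If $B$ is even, then $\nu_0$ is feasible. If $B$ is odd, then $\nu_m$ and $\nu_{m+1}$ are feasible.
\end{proposition}

For the stronger player, let $\ell=m$ if $2R\le K$ and $\ell=m+1$ otherwise. Then
\[
\mu_\rho=\rho\,Q+(K-2\rho)\,O_\ell .
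\]
We call $Q$ and $2O_\ell$ the \emph{pair loads}. Both are feasible, the latter by means of $(X,2\ell-X)$ with $X\sim O_\ell$. If $K$ is even, $\mu_\rho$ is a sum of pair loads. If $K$ is odd, then
\begin{equation}\label{eq:split}
\mu_\rho=\Big(\text{a sum of }\tfrac{K-3}{2}\text{ pair loads}\Big)+
\begin{cases}3O_\ell&\text{if }R=0,\\ Q+O_\ell&\text{if }R>0.\end{cases}
\end{equation}
Thus only three battlefields need attention, and Lemma~\ref{lem:flat} gives the following.

\begin{proposition}\label{pr:A}
If $K$ is even or $\ell$ is odd, then $\mu_\rho$ is feasible. If $K$ is odd, $\ell$ is even and $R>0$, then $\mu_{\rho-1}$ is feasible.
\end{proposition}

The conditions in (a) and (b) are also necessary.

\begin{proposition}\label{pr:nec}
Suppose that both players have feasible optimal strategies in the General Lotto game. Then $B\ge2\lceil A/K\rceil-2$. Moreover, $B$ is even if $R>0$, and $A\equiv K\pmod2$ if $R=0$.
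\end{proposition}

In case (b), if $K$ is odd then so is $\ell=m$. Hence Proposition~\ref{pr:A} provides a feasible $\mu_q$ in both (a) and (b), and this strategy guarantees $H\ge V$. Player B guarantees $H\le V$ with a feasible strategy too: $\nu_0$ in case (a), and one of $\nu_0$, $\nu_m$, $\bar\nu$ in case (b). By Observation~\ref{obs} the value is $V/K^2$. The identities
\[
K^2m(m+1)=(A-R)(A+K-R),\qquad A\lambda\,m(m+1)=K^2m(m+1)+R(K-R)
\]
put this in the form stated by Dziubi\'nski.

\begin{theorem}[{\citealp[Theorems 2 and 4]{D25}}]\label{th:gl}
Let $K\ge2$, $1\le B\le K\lfloor A/K\rfloor$ and $B<A$. Both players have feasible optimal strategies in the General Lotto game if and only if \textup{(a)} or \textup{(b)} holds. In these cases the Colonel Blotto and Colonel Lotto games have value
\[
\frac{V}{K^2}=\frac{A-B}{A}-\frac BA\cdot\frac{R(K-R)}{(A-R)(A+K-R)},
\]
which is $1-B/A$ in case \textup{(b)}.
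\end{theorem}

\subsection{Beyond the General Lotto solvable cases}\label{sec:beyond}

Now let $R>0$ and let $B>2m$ be odd. Every allocation of $B$ units has an odd entry, so $\sum_{y\text{ odd}}\nu(y)\ge1$ for every feasible strategy $\nu$. By Lemma~\ref{lem:pay} and the choice of $\ell$, all feasible strategies $\mu$ and $\nu$ satisfy
\[
H(\mu,\nu_\ell)\le V+\frac{\rho}{m(m+1)}\le H(\mu_\rho,\nu).
\]
The strategy $\nu_\ell$ is feasible by Proposition~\ref{pr:B}. Player A now needs $\mu_\rho$ itself, including when $K$ is odd and $\ell$ is even. This takes one further construction.

\begin{proposition}\label{pr:hard}
If $R>0$ and $(K,A)\notin\{(3,7),(3,13),(3,19)\}$, then $\mu_\rho$ is feasible.
\end{proposition}

Observation~\ref{obs} now gives the value.

\begin{theorem}[{\citealp[Theorem 5, corrected]{D25}}]\label{th:odd}
In case \textup{(c)}, the Colonel Blotto and Colonel Lotto games have value
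\[
\frac{A-B}{A}-\frac BA\cdot\frac{R(K-R)}{(A-R)(A+K-R)}+\frac{\min(R,K-R)}{(A-R)(A+K-R)}.
\]
\end{theorem}

The minimum cannot be replaced by the maximum. For $(A,B,K)=(4,3,3)$ the minimum gives $2/9$ and the maximum gives $5/18$. Up to order, the allocations of A are $(4,0,0)$, $(3,1,0)$, $(2,2,0)$ and $(2,1,1)$. Against a randomly ordered $(2,1,0)$ they earn $-1/9$, $1/9$, $2/9$ and $2/9$.

\section{Discussion}\label{sec:disc}

The feasibility proofs are constructive, so they give explicit optimal strategies for both players in all three cases.

A short count shows that the exceptions in Proposition~\ref{pr:hard} cannot be removed. Let $K=3$ and $A=3m+1$ with $m$ even. An allocation has either no even entry or two, and in the second case their sum is at most $3m$. A feasible strategy therefore has no more mass on the even numbers above $3m/2$ than on those below. For $Q+O_m$, in units of $1/(m(m+1))$, these two masses are $4$ and $2$ when $m=2$, $8$ and $6$ when $m=4$, and $22$ and $20$ when $m=6$. For $m=8$ both equal $30$. This count rules out the strategy $\mu_\rho$ in the six excluded games, but it does not determine their values.

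\appendix

\section{Proofs for the General Lotto solvable cases}

\begin{proof}[Proof of Lemma~\ref{lem:pay}]
Every load $\pi$ satisfies
\begin{equation}\label{eq:drop}
H(\pi,\delta_y)-H(\pi,\delta_{y+1})=\pi(y)+\pi(y+1).
\end{equation}
For $\pi=O_j$ the right side is $1/j$ if $y<2j$ and $0$ otherwise. For $\pi=E_j$ it is at most $1/(j+1)$. For $\pi=Q$ it is at most $2/(m+1)$ if $y$ is even, and at most $2/m$ if $y$ is odd. Starting from $y=0$, where equality holds, we obtain
\[
H(O_j,\delta_y)\ge\frac{j-y}{j},\qquad
H(E_j,\delta_y)\ge\frac{j-y}{j+1},\qquad
H(Q,\delta_y)\ge2-\frac ym-\frac y{m+1}+\frac{y\bmod2}{m(m+1)}.
\]
The first inequality is strict for $y>2j$. These bounds give
\[
H(\mu_q,\delta_y)\ge K-\lambda y+\frac{q\,(y\bmod 2)}{m(m+1)},
\]
and summing with weights $\nu(y)$ proves the claim about $\mu_q$. Antisymmetry and summation with weights $\mu(y)$ give
\begin{equation}\label{eq:up}
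H(\mu,O_j)\le\frac{A-Kj}{j},\qquad
H(\mu,E_j)\le\frac{A-Kj}{j+1},\qquad
H(\mu,\delta_0)=K-\mu(0)\le K.
\end{equation}
Since $K-R/(m+1)=\lambda m$, it follows that $H(\mu,\nu_0)\le K^2-\lambda B=V$ and
\[
H(\mu,\nu_j)\le\frac{A-Kj}{j}+K(K-1)-\lambda(B-j)=V+\frac{A-Kj}{j}+(\lambda j-K).
\]
The excess over $V$ is $\frac Rm-\frac R{m+1}$ for $j=m$, and $\frac{K-R}m-\frac{K-R}{m+1}$ for $j=m+1$. Finally, in the definition of $\bar\nu$ the entry $B-X$ has distribution $E_{m-1}$ if $B=2m-2$, and $O_m$ if $B=2m-1$. As $R=0$ there, \eqref{eq:up} gives $H(\mu,\bar\nu)\le K(K-2)+(2m-B)K/m=V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
By the \emph{mirror pair} on $[a,b]$ we mean $(U,a+b-U)$ with $U$ uniform on $[a,b]$. Both of its entries are uniform on $[a,b]$. Vectors with fewer than $d$ entries are completed with zeros.

We use induction on $d$. Put $s=n-h$, so that $c\le s$ and $2s\le(d-2)h+1+c$. If $s=c$, which is forced when $d=2$, take the mirror pair on $[c,h]$. If $s>h$, then $d\ge4$ and the hypothesis holds for $d-2$ and $n-h$. Take the vector for these parameters and append a mirror pair on $[0,h]$.

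There remains the case $c<s\le h$, $d\ge3$. Let
\[
I=[c,s-1],\qquad J=[s,h],\qquad F=[1-c,h],\qquad p=\frac{s-c}{h+1-c}.
\]
A variable that is uniform on $I$ with probability $p$, and uniform on $J$ otherwise, is uniform on $[c,h]$. A variable that is either uniform on $F$ or zero is $h$-flat. The mirror pair on $J$ has sum $n$, and the mirror pairs on $I$ and $F$ have sum $n$ together.

If $d\ge4$, take with probability $p$ the mirror pair on $I$ followed by the mirror pair on $F$. Otherwise take the mirror pair on $J$.

If $d=3$, the hypothesis says that $2p\le1$. It suffices to find a triple with sum $n$ whose third entry is uniform on $F$, and whose first two entries are each an equal mixture of the uniform distributions on $I$ and $J$. We then use this triple with probability $2p$, and the mirror pair on $J$ otherwise.

To find the triple we use the classical symmetry argument of Bayes. Shuffle a deck of $|I|-1$ red cards, $|J|-1$ black cards and one joker. Let $Y-c$ and $Z-s$ be the numbers of red and of black cards above the joker. The position of the joker is uniform relative to the red cards, relative to the black cards, and relative to all $h-c-1$ other cards. Hence $Y$ is uniform on $I$, $Z$ is uniform on $J$, and $n-Y-Z$ is uniform on $[1,h-c]$. Take $(Y,Z,n-Y-Z)$ with the first two entries in random order. For $c=0$ this is the required triple. For $c=1$, replace it with probability $1/(h+1)$ by the mirror pair on $I$ followed by $h$, and with the same probability by the mirror pair on $J$ followed by $0$. Both replacements have sum $n$. They make the third entry uniform on $[0,h]=F$ and preserve the distributions of the first two.
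\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:B}]
Apply Lemma~\ref{lem:flat} with $h=m$, $d=K$, and $(c,n)$ equal to $(0,\frac B2)$, $(1,\frac{B+1}2)$ or $(0,\frac{B-1}2)$. The vector $(2T_1+B-2n,\,2T_2,\dots,2T_K)$ has sum $B$, and its first entry has distribution $E_m$, $O_m$ or $O_{m+1}$, respectively. By~\eqref{eq:flat}, the load of the other entries is a linear combination of $E_m$ and $\delta_0$, whose coefficients are fixed by its mass and cost. The total load is therefore $\nu_0$, $\nu_m$ or $\nu_{m+1}$, respectively.
\end{proof}

For the stronger player, put $\eps=1$ if $\ell=m$ and $\eps=-1$ if $\ell=m+1$. Then $2m+1=2\ell+\eps$ and $m(m+1)=\ell(\ell+\eps)$. The load $Q+O_\ell$ has cost $3\ell+\eps$, and
\begin{equation}\label{eq:target}
m(m+1)\,(Q+O_\ell)(v)=
\begin{cases}
v&\text{if $v$ is even and }v\le2m,\\
3\ell+2\eps-v&\text{if $v$ is odd and }v\le2\ell-1,\\
0&\text{otherwise.}
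\end{cases}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:A}]
For even $K$, the load $\mu_\rho$ is a sum of pair loads. Let $K$ be odd.

Suppose that $\ell$ is odd. By~\eqref{eq:split} it suffices to realize $3O_\ell$ and $Q+O_\ell$. If $\ell=1$, the vector $(1,1,1)$ realizes $3O_\ell$. Otherwise apply Lemma~\ref{lem:flat} with $h=\ell-1$, $d=3$, $c=0$ and $n=3h/2$. The $h$-flat variable $T_3$ has mean $h/2$, so it too is uniform on $[0,h]$, and the entries $2T_i+1$ realize $3O_\ell$.

Given $(X_1,X_2,X_3)$ realizing $3O_\ell$, choose one index, taking $i$ with probability $(X_i+\eps)/(3\ell+3\eps)$, and add $\eps$ to $X_i$. For each odd $v\le2\ell-1$ this moves the mass
\[
\frac3\ell\cdot\frac{v+\eps}{3(\ell+\eps)}=\frac{v+\eps}{m(m+1)}
\]
from $v$ to $v+\eps$, and leaves $(3\ell+2\eps-v)/(m(m+1))$ at $v$. By~\eqref{eq:target}, the new load is $Q+O_\ell$.

Suppose that $\ell$ is even and $R>0$. As $\mu_{\rho-1}=\mu_\rho-Q+O_m+O_{m+1}$, it suffices by~\eqref{eq:split} to realize $O_m+O_{m+1}+O_\ell$. Apply Lemma~\ref{lem:flat} with $h=m$, $d=3$, $c=m+1-\ell$ and $n=(3m+1+c)/2=2m+1-\ell/2$. Then $T_1$ and $T_2$ are uniform on $[c,m]$. The $m$-flat variable $T_3$ has mean $(m+1-c)/2$, so it is uniform on $[1-c,m]$. Replace $T_i$ by $2T_i-1$ if its range is $[1,m]$, and by $2T_i+1$ if its range is $[0,m]$. The sum remains constant, and the load is the required one.
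\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:nec}]
Let $\mu$ and $\nu$ be feasible and optimal. Thus $H(\mu',\nu)\le V\le H(\mu,\nu')$ for all General Lotto strategies $\mu'$ and $\nu'$.

Let $t=2\lceil A/K\rceil-1$ and suppose that $B\le t-2$. The load $\mu_0$ is positive at $1$ and at $t$. For a small $\eta>0$, form $\mu'$ from $\mu_0$ by moving mass $\eta$ from $1$ to $B+1$ and mass $\eta B$ from $t$ to $t-1$. The cost is unchanged. Since $\nu$ is feasible, it is supported on $[0,B]$ and has positive mass on $[1,B]$. So the first move strictly increases $H(\cdot,\nu)$, and the second does not change it. Then $H(\mu',\nu)>H(\mu_0,\nu)\ge V$, a contradiction. Hence $B\ge t-1$.

If $R>0$ and $B$ is odd, then $\nu$ has positive mass on the odd numbers. Lemma~\ref{lem:pay} gives $H(\mu_\rho,\nu)>V$, again a contradiction.

Finally let $R=0$, so that $B<Km$. The strategy $\nu'=(K-\frac Bm)\delta_0+\frac B{2m}(O_m+E_m)$ is positive on all of $[0,2m]$. By~\eqref{eq:up}, $H(\mu,\nu')\le V$, and the inequality is strict if $\mu$ has mass at $0$ or above $2m$. Hence $\mu$ is supported on $[1,2m]$, and $\nu'$ minimizes $H(\mu,\cdot)$. For $y\in[1,2m-1]$, adding to $\nu'$ a small multiple, of either sign, of $\delta_{y-1}-2\delta_y+\delta_{y+1}$ gives another strategy of B. By~\eqref{eq:drop}, minimality forces $\mu(y-1)=\mu(y+1)$. Since $\mu(0)=0$, the load $\mu$ vanishes on all even numbers. As it is feasible, $A$ is a sum of $K$ odd numbers.
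\end{proof}

\section{Proofs for the cases beyond General Lotto}

\begin{proof}[Proof of Proposition~\ref{pr:hard}]
By Proposition~\ref{pr:A} we may assume that $K$ is odd and $\ell$ is even. We look for a list of rows of length three in which every row has sum $3\ell+\eps$ and every value $v$ occurs as often as the right side of~\eqref{eq:target} prescribes. Such a list has $m(m+1)$ rows, and a uniformly chosen row realizes $Q+O_\ell$. By~\eqref{eq:split}, $\mu_\rho$ is then feasible.

Let $L=\{1,3,\dots,\ell-1\}$ and $M=L+\ell$. Begin with two copies of each of the rows
\begin{align*}
S(x,y)&=\big(\min(x,y),\ \ell+\eps+\max(x,y),\ 2\ell-x-y\big),\\
P(x,y)&=\big(x,\ \ell+y,\ 2\ell+\eps-x-y\big),
\end{align*}
for every ordered pair $(x,y)\in L^2$. All of them have sum $3\ell+\eps$.\footnote{For $\eps=-1$, rows of the form $S(x,y)$ also appear in the proof of Proposition~4 of \citet{D25}. The rows $(x,\ell+x,2\ell\pm1-2x)$ used below are modelled on the three-battlefield strategies of \citet{Hart}.}

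As $(x,y)$ runs twice through $L^2$, a given $v\in L$ occurs $\ell$ times as $x$, $\ell$ times as $y$, $2(\ell-v)$ times as the minimum, and $2v$ times as the maximum. A given even $w\in[0,2\ell]$ occurs $\min(w,2\ell-w)$ times as $2\ell-x-y$. This gives the following counts, and no other values occur.
\[
\begin{array}{l|l|l|c}
\text{value}&\text{occurrences}&\text{required by \eqref{eq:target}}&\text{shortfall}\\ \hline
v\in L&2(\ell-v)+\ell+(v-\eps)&3\ell+2\eps-v&3\eps\\
v\in M&\ell+(2\ell-v+\eps)&3\ell+2\eps-v&\eps\\
v\in M+\eps&2(v-\ell-\eps)+(2\ell-v)&v&2\eps\\
\text{other even }v\le2m&v&v&0
\end{array}
\]
So we must remove (if $\eps=-1$) or add (if $\eps=1$) three copies of $L$, one of $M$ and two of $M+\eps$.

\medskip\noindent\textbf{Case (i): $\eps=-1$.}
For each $x\in L$, add the row $(1,\ell-1,2\ell-1)$ and delete one copy of each of
\begin{align*}
S(1,x)&=(1,\ \ell-1+x,\ 2\ell-1-x),\\
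P(\ell-1,x)&=(\ell-1,\ \ell+x,\ \ell-x),\\
P(x,\ell-1)&=(x,\ 2\ell-1,\ \ell-x).
\end{align*}
Only $P(\ell-1,\ell-1)$ is deleted twice, and two copies of it are present. The added row has sum $3\ell-1$ and restores the three entries that do not depend on $x$. Of the other six entries, three run through $L$, one through $M$ and two through $M-1$. The list is now as required.

\medskip\noindent\textbf{Case (ii): $\eps=1$, so that $\ell=m$.}
For each $x\in L$, replace one copy of $P(1,x)=(1,\ell+x,2\ell-x)$ by the three rows
\[
G(x)=(1,\ \ell+1+x,\ 2\ell+1-x),\quad
(x,\ \ell+x,\ 2\ell+1-2x),\quad
D(x)=(x,\ \ell+x,\ 2\ell-1-2x).
\]
Passing from $P(1,x)$ to $G(x)$ turns two copies of $M$ into two copies of $M+1$. The numbers $2\ell\pm1-2x$ together run once through $L\cup M$, so the other new rows add three copies of $L\cup M$. The counts are now correct. However, the $\ell/2$ rows $G(x)$ are \emph{heavy}, meaning that their sum is too large by $2$. The $\ell/2$ rows $D(x)$ are \emph{light}, meaning that their sum is too small by $2$. We repair the sums by exchanging entries between rows, which preserves the counts. The excluded pairs $(K,A)$ are exactly those with $K=3$ and $\ell\le6$, so two subcases suffice.

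\smallskip\emph{Subcase $K\ge5$.}
Then~\eqref{eq:split} contains a pair load. Realize it by a list of $m(m+1)$ equally likely pairs. For $Q$, take $x$ copies of $(x,2m+1-x)$ for each even $x\le2m$. For $2O_m$, take $m+1$ copies of $(x,2m-x)$ for each odd $x<2m$. In either list at least $m/2$ pairs end in $1$ and at least $m/2$ end in $3$. Exchange $m/2$ of these $1$s with $m/2$ of these $3$s. This makes $m/2$ pairs heavy and $m/2$ light. Append the light pairs to the heavy rows, the heavy pairs to the light rows, and the remaining pairs to the remaining rows. The resulting rows of length five all have the same sum. So $Q+O_\ell$ plus this pair load is feasible, and hence so is $\mu_\rho$.

\smallskip\emph{Subcase $\ell\ge8$.}
For each $x\in L$ with $x<\ell-1$, exchange the second entries of $D(x)$ and of the remaining copy of $P(1,x+2)$. This repairs $D(x)$ and makes the other row light. Since $D(\ell-1)$ ends in $1$, each of the $\ell/2$ light rows now contains a $1$.

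Next, for each $x\in L$, we select a row equal to
\[
N(x)=(3,\ \ell-1+x,\ 2\ell-1-x).
\]
If $x\ge5$, take the first copy of $S(3,x-2)$. If $x\le3$, take the second copy of $S(3,\ell-x-2)$ and interchange its last two entries; here $\ell-x-2\ge3$ because $\ell\ge8$. No row of the list is selected twice. Exchange the last entries of $G(x)$ and $N(x)$, which repairs $G(x)$ and makes $N(x)$ heavy. Finally, match the $\ell/2$ rows $N(x)$ with the $\ell/2$ light rows, and in each match exchange the $3$ of the heavy row with a $1$ of the light row. Every row now has sum $3\ell+1$.
\end{proof}

\end{document}
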